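\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\one}{\mathbf 1}

\title{Certifying Capacity and Near-Tight Competitiveness of\\
Ranking for AdWords with Unknown Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perturbed Greedy extends Ranking to AdWords. Every advertiser draws an
independent multiplier once, and every query goes to the active
advertiser with the largest multiplied bid. The algorithm needs no
advance knowledge of the budgets. Under small bids, the best
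competitiveness attainable by choosing the multiplier distribution was
known to lie between $0.522$ (Udwani) and $1-1/e-0.0003$ (Liang, Tang,
Xu, Zhang, and Zhou). This left open that Ranking nearly matches the
optimal algorithm for known budgets.

We show that it does not: no multiplier distribution is better than
$0.58$-competitive. The same bound holds when multipliers may vary
continuously with spending, which covers algorithms that guess each
budget at random. For the canonical exponential perturbation, we lower
the upper bound from $0.624$ to $0.56$. These bounds come from a
recursive family of instances in which competitors keep the price just
above an advertiser's perturbed bid, whatever its multiplier is.

We also solve the functional optimization problem behind the known
primal--dual analysis. Its value is the root $\Gamma=0.5661\ldots$ of
$\sum_{k\ge0}\Gamma^{2^k}=1$. Its unique optimizer is discrete, and the
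competitiveness of that optimizer is exactly $\Gamma$. Thus the best
version of Perturbed Greedy has competitiveness in $[0.5661,0.58]$, and
the exponential perturbation is strictly suboptimal for AdWords.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two algorithms underlie much of online allocation. Ranking, due to
Karp, Vazirani, and Vazirani~\cite{KVV}, protects resources by giving
them random priorities. Balance protects them by discounting those that
are nearly used up. Mehta, Saberi, Vazirani, and Vazirani~\cite{MSVV}
extended Balance to AdWords and obtained the optimal competitiveness
$1-1/e$ under small bids. This paper asks how well Ranking performs on
the same problem.

\xhdr{AdWords and unknown budgets.}
Each advertiser $i$ has a budget $B_i>0$. Queries arrive in an order
fixed in advance, and query $j$ reveals bids $b_{ij}\ge0$. It is
assigned irrevocably to at most one advertiser. The revenue from an
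advertiser is the sum of its assigned bids, capped at its budget. The
advertiser is \emph{active} while this sum is below the budget, and
\emph{exhausted} afterwards.

The algorithm of~\cite{MSVV} uses the fraction of each budget already
spent. A \emph{budget-oblivious} algorithm learns a budget only when it
is exhausted. Udwani~\cite{Udw} showed that no deterministic
budget-oblivious algorithm beats $1/2$.

\xhdr{Ranking for AdWords.}
Let $\mu$ be a probability distribution on $(0,1]$. The algorithm
\emph{Perturbed Greedy}, written $\PG_\mu$, draws independent
multipliers $Z_i\sim\mu$. It assigns query $j$ to the active advertiser
with the largest positive \emph{score} $Z_ib_{ij}$, breaking ties by
index. Rescaling all multipliers changes no decision, so this covers
every bounded distribution on the positive reals.

The canonical distribution $\mu_{\exp}$ is the law of $1-e^{U-1}$ with
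$U$ uniform on $(0,1)$. It is $(1-1/e)$-competitive for vertex-weighted
matching~\cite{AGKM,DJK}, also with arbitrary capacities~\cite{AS}.
Vazirani~\cite{Vaz} and Udwani~\cite{Udw} studied it as a
budget-oblivious algorithm for AdWords. Udwani proved a guarantee of
$0.508$, and of $0.522$ for a different exponent. Liang et
al.~\cite{Liang} proved upper bounds of $0.624$ for $\mu_{\exp}$ and
$1-1/e-0.0003$ for every perturbation.

These results allow two very different explanations. The algorithm
might be almost optimal and its analysis weak. Alternatively, the
analysis might be detecting a real failure of the algorithm.

\subsection{Certifying Capacity and Competitiveness}

Xu~\cite{Xu} proposed a way to separate such explanations. The
\emph{certifying capacity} of a primal--dual framework is the best
guarantee it can prove after its functional parameter is optimized.
The \emph{certifying gap} compares this guarantee with actual
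performance. Xu computed both for Ranking on degree-restricted graphs
and raised the same questions for frameworks in which the parameter
also defines the algorithm. Perturbed Greedy is such a framework.

\xhdr{Competitiveness.}
An instance $G$ is \emph{$\varepsilon$-small} if
$b_{ij}\le\varepsilon B_i$ for all $i,j$. With $\OPT(G)>0$ denoting the
optimal offline revenue, define
\[
\gamma(\mu):=\lim_{\varepsilon\downarrow0}\
\inf_{G\ \varepsilon\text{-small}}\frac{\E[\PG_\mu(G)]}{\OPT(G)},
\qquad
\gamma^\star:=\sup_\mu\gamma(\mu).
\]

\xhdr{The certificate.}
Following~\cite{DJK,Udw}, split each unit of revenue from advertiser
$i$ into a share $Z_i$ for the query and a share $1-Z_i$ for the
advertiser. Comparing the executions with and without one advertiser
leads to the quantities
\begin{equation}\label{eq:chi}
k_p(z):=\min\Bigl\{1-z,\ \bigl(1-\tfrac pz\bigr)_+\Bigr\},
\qquad
\chi(\mu):=\inf_{p\ge0}\bigl\{p+\E[k_p(Z)]\bigr\}.
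\end{equation}
Here and below $Z\sim\mu$, and $\E[X;A]$ means $\E[X\one_A]$.

\begin{proposition}[Soundness; Appendix~\ref{app:sound}]\label{prop:sound}
Every $\varepsilon$-small instance satisfies
\[
\E[\PG_\mu(G)]\ge\frac{\chi(\mu)}{1+\varepsilon}\,\OPT(G).
\]
In particular, $\chi(\mu)\le\gamma(\mu)$.
\end{proposition}

The ideas in this proposition are due to Udwani~\cite{Udw}, who applied
them to exponential perturbations. We include a proof because we need
the statement for arbitrary distributions, including discrete ones.

\section{Main Contributions}\label{sec:main}

Our main result is that the failure is real. We determine $\gamma^\star$
to within $0.014$, and it lies well below $1-1/e$.
Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering
\caption{Competitiveness of Perturbed Greedy under small bids.}
\label{tab:results}
\smallskip
\begin{tabular}{lll}
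\toprule
Quantity & Previous bound & This paper\\
\midrule
$\gamma^\star$, upper bound & $1-1/e-0.0003$ \cite{Liang} & $0.58$\\
$\gamma^\star$, lower bound & $0.522$ \cite{Udw} & $\Gamma=0.5661\ldots$\\
$\gamma(\mu_{\exp})$, upper bound & $0.624$ \cite{Liang} & $0.56$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{A Barrier for Every Perturbation}

\begin{theorem}[Universal upper bound;
Sections~\ref{sec:recursion} and~\ref{sec:universal}]\label{thm:universal}
Every distribution $\mu$ satisfies $\gamma(\mu)\le0.58$. The bound holds
for every way of breaking ties.
\end{theorem}

\xhdr{Guessing the budgets does not avoid the barrier.}
A natural alternative is to guess every budget at random and discount
bids as in~\cite{MSVV}, possibly together with a random perturbation.
The next statement covers these algorithms.

\begin{corollary}[Spending-dependent multipliers;
Section~\ref{sec:universal}]\label{cor:guess}
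Suppose the advertisers draw independent, identically distributed
functions $Z_i:[0,\infty)\to[0,1]$, almost surely positive and
continuous at zero. Let advertiser $i$ use the multiplier $Z_i(s)$ after
spending $s$. The resulting algorithm is at most $0.58$-competitive
under small bids.
\end{corollary}

\subsection{The Optimal Certificate and the Exponential Perturbation}

Define $\Lambda(t):=\sum_{k\ge0}t^{2^k}$ for $0\le t<1$, and let
$\Gamma=0.5661\ldots$ be the unique solution of $\Lambda(\Gamma)=1$.

\begin{theorem}[Exact certifying capacity;
Section~\ref{sec:capacity}]\label{thm:capacity}
One has $\sup_\mu\chi(\mu)=\Gamma$. The unique optimizer $\mu^\star$ is
given by
\[
\Pr\bigl[Z=\Gamma^{2^k}\bigr]=\Gamma^{2^k},\qquad k=0,1,2,\ldots.
\]
Its certificate is tight: $\gamma(\mu^\star)=\chi(\mu^\star)=\Gamma$.
\end{theorem}

\begin{theorem}[The exponential perturbation;
Section~\ref{sec:exp}]\label{thm:exp}
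One has $\gamma(\mu_{\exp})\le0.56<\gamma(\mu^\star)$.
\end{theorem}

\xhdr{Comparison with vertex-weighted matching.}
Liang et al.~\cite{Liang} proved that the exponential perturbation is
the unique optimal one, up to scaling, for vertex-weighted matching.
Theorem~\ref{thm:exp} shows that it is not optimal for AdWords. The
separation concerns the actual performance of the two algorithms.

\xhdr{What is not settled.}
Together the theorems give $0\le\gamma^\star-\Gamma<0.014$. We do not
determine whether this gap is zero. Nor do our upper bounds apply to
all budget-oblivious algorithms. They exclude, for example, algorithms
that infer one advertiser's budget from the exhaustion of others.

\section{Main Challenges and Our Approach}\label{sec:approach}

\xhdr{Why bids make a difference.}
In matching, a vertex that wins once is fully used. An advertiser with
small bids must win many times. Each win leaves a competitor with
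unspent budget, and that competitor can outbid the advertiser later.
Call the winning score on a query its \emph{price}. If prices would be
$p$ without the advertiser, then with multiplier $z>p$ and unit bids
it is only guaranteed a fraction $1-p/z$ of its queries. This is the
second term of $k_p(z)$.

\xhdr{Making prices follow an unknown multiplier.}
To attain that fraction, competitors must win with scores only slightly
above $z$. The adversary does not know $z$, and the competitors have
random multipliers too. We use many small competitors whose bids rise
geometrically, with staggered starting times. A competitor spends
nothing until its score crosses $z$, and at that moment it exceeds $z$
by a factor of at most $1+\eta$. Some competitors cross every level in
every round, so one fixed instance works for all $z$.

\xhdr{Paying for the competitors.}
Competitors generate revenue for the algorithm. To reduce it, we stop
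their bids from rising, so that those with multiplier at most a
threshold $\tau$ spend nothing. Later, each of them faces competitors
of its own. A larger $\tau$ makes competition cheaper for the
adversary, but less able to follow a large $z$.
Lemma~\ref{lem:recursion} records this tradeoff in one inequality.

\xhdr{Handling all distributions.}
That inequality is nonlinear in $\mu$. For
Theorem~\ref{thm:universal} we use two choices of $\tau$: the limit
$\tau\downarrow0$, and the cheapest threshold. After rescaling, the
resulting constraints are linear in the distribution apart from one
scalar. We combine them using the identity
\begin{equation}\label{eq:identity}
z\,k_p(z)=(z-p)_+-(z^2-p)_+,\qquad 0<z\le1,\quad p\ge0,
\end{equation}
which is checked separately for $p\le z^2$, $z^2<p\le z$, and $p>z$.
The same identity telescopes under repeated squaring, which explains
the form of $\mu^\star$.

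\section{The Recursive Construction}\label{sec:recursion}

In this section, we prove the inequality behind all three upper bounds.
Subsection~\ref{sub:cost} defines the cost of a rooted instance, and
Subsection~\ref{sub:step} bounds the cost of adding one level.

\subsection{Rooted Instances and Their Cost}\label{sub:cost}

Fix $\mu$. For given multipliers, let $\PG^+_\mu(G)$ be the largest
revenue obtainable by any resolution of ties. Call $r\in(0,1)$
\emph{sustainable} if, for some $\varepsilon>0$, every
$\varepsilon$-small instance satisfies
$\E[\PG^+_\mu(G)]\ge r\OPT(G)$. Every $r\in(0,\gamma(\mu))$ is
sustainable. Hence, if $r$ is not sustainable, then $\gamma(\mu)\le r$.

For the rest of this section, fix a sustainable $r$ and a corresponding
$\varepsilon$. A \emph{rooted instance} $T$ is an $\varepsilon$-small
instance with a distinguished advertiser of budget one, its
\emph{root}, in which some assignment exhausts all budgets. Thus
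$\OPT(T)$ equals the total budget $B(T)$. Define two random variables.
\begin{itemize}
\item $A_T$ is the revenue from the root, maximized over resolutions of
ties.
\item $H_T$ is the revenue from all other advertisers, maximized over
resolutions of ties, over the root's multiplier, and over the amount
that the root has spent before $T$ begins.
\end{itemize}
Let $Z$ be the root's multiplier. For $\theta\in(0,1]$, put
\begin{equation}\label{eq:cost}
\begin{aligned}
\operatorname{cost}(T,\theta)
&:=\Pr[Z>\theta]+\E[A_T;Z\le\theta]+\E[H_T]-rB(T),\\
w(\theta)&:=\inf_T\operatorname{cost}(T,\theta).
\end{aligned}
\end{equation}
The cost charges the root its whole budget when $Z>\theta$. On that
event we are free to use its budget elsewhere. We have
\begin{equation}\label{eq:wbounds}
0\le w(\theta)\le1-r.
\end{equation}
The first inequality follows from sustainability, because
$\PG^+_\mu(T)\le A_T+H_T$ and $A_T\le1$. For the second, take an
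instance containing only the root.

\subsection{Adding One Level}\label{sub:step}

For $t\ge0$, write $F(t):=\E[Z;Z>t]$.

\begin{lemma}[Cost recursion]\label{lem:recursion}
Let $\theta\in(0,1]$, $p>0$, and $\tau>0$ with $F(\tau)>0$. Then
\begin{equation}\label{eq:recursion}
w(\theta)\le1-r+p\,\frac{w(\tau)}{F(\tau)}-\E[Q(Z);Z\le\theta],
\end{equation}
where
\[
Q(z):=\begin{cases}
1,&z\le p,\\[1mm]
\dfrac pz\cdot\dfrac{F(\tau z/p)}{F(\tau)},&z>p.
\end{cases}
\]
\end{lemma}

\begin{proof}
Fix a rooted instance $T_0$. We build a rooted instance $T$ from a new
root and many scaled copies of $T_0$.

\xhdr{The instance.}
Choose $\eta>0$ such that, for independent $Z,Z'\sim\mu$,
\begin{equation}\label{eq:generic}
\Pr\bigl[Z'(p/\tau)(1+\eta)^{-m}=Z\bigr]=0
\qquad\text{for every integer }m\ge1.
\end{equation}
The ratio $Z/Z'$ has at most countably many atoms, so this excludes only
countably many values of $\eta$. Put
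$b_k:=(p/\tau)(1+\eta)^{k-K}$ for $0\le k\le K$, where $K\ge1$ is large
enough that $b_0\le p$.

Let $N,M,\ell$ be positive integers, and set $u:=1/(N\ell)$. The
instance begins with $N$ rounds of $\ell$ queries each. The root bids
$u$ on all these queries. There are $N+K-1$ cohorts, indexed by
$s=1-K,\ldots,N-1$. Each has $M$ members, and each member has budget
\[
\beta:=\frac{(1+\eta)^2p}{NM\,F(\tau)}.
\]
In round $t$, a member of cohort $s$ has \emph{age} $k=t-s$. It bids
$b_ku$ on each query if $1\le k\le K$, and zero otherwise.

Each member is also the root of its own copy of $T_0$, with all bids and
budgets multiplied by $\beta$. The queries of these copies arrive after
the $N$ rounds. There are no other positive bids. We choose $\ell$ last,
large enough that the instance is $\varepsilon$-small.

Giving all $N$ rounds to the root and solving each copy optimally
exhausts every budget. Thus $T$ is a rooted instance. The members have
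total budget
\[
n:=\frac{N+K-1}{N}\cdot\frac{(1+\eta)^2p}{F(\tau)},
\qquad\text{and}\qquad B(T)=1+nB(T_0).
\]

\xhdr{Members crossing a price level.}
Fix $P\ge p$. A member with multiplier $Z'$ and age $k\in\{1,\ldots,K\}$
\emph{crosses $P$} in the current round if
\[
Z'b_{k-1}\le P<Z'b_k.
\]
Suppose it has spent nothing before this round. To become exhausted
during the round, it must win at least $\beta/(b_ku)$ queries. Since
$b_k\le(1+\eta)P/Z'$, this is at least a fraction
$N\beta Z'/((1+\eta)P)$ of the round. Let $C_t(P)$ be the sum of these
fractions over all members crossing $P$ in round $t$.

Every round contains one cohort of each age $1,\ldots,K$. The intervals
$(P/b_k,P/b_{k-1}]$ partition $(\tau P/p,P/b_0]$, and $P/b_0\ge1$. The
law of large numbers therefore gives, for fixed $P$ and $t$,
\begin{equation}\label{eq:lln}
C_t(P)\longrightarrow(1+\eta)\,\frac pP\cdot\frac{F(\tau P/p)}{F(\tau)}
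\qquad\text{in probability as }M\to\infty.
\end{equation}

\xhdr{Revenue from the other advertisers.}
Let $\mathcal G$ be the event that $C_t(p)>1$ in all $N$ rounds. It
depends only on the members' multipliers, and $\Pr[\mathcal G]\to1$
by~\eqref{eq:lln}.

On $\mathcal G$, every query of the $N$ rounds has price greater than
$pu$, whatever the root's multiplier and earlier spending are. We prove
this by induction over rounds. A member crossing $p$ in round $t$ had
scores at most $pu$ in earlier rounds, so it has won nothing. Because
$C_t(p)>1$, these members cannot all become exhausted during round $t$.
One of them is thus active at every query of the round, with score
greater than $pu$.

A member with multiplier at most $\tau$ has score at most
$\tau b_Ku=pu$ throughout the rounds. On $\mathcal G$, it enters its own
copy with its whole budget. In all other cases we charge the member its
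whole budget. The remaining advertisers of its copy are covered by the
definition of $H_{T_0}$. Summing over the copies gives
\begin{equation}\label{eq:others}
\E[H_T]\le n\Bigl(\Pr[\mathcal G^c]+\operatorname{cost}(T_0,\tau)+rB(T_0)\Bigr).
\end{equation}

\xhdr{Revenue from the root.}
Let the root start with its whole budget and have multiplier $z$. If
$z\le p$, it wins nothing on $\mathcal G$.

Suppose $z>p$. The root's bids sum to one, so it is active when each
query of the $N$ rounds arrives. By~\eqref{eq:generic}, almost surely a
member crossing $z$ in round $t$ had scores strictly below $zu$ in all
earlier rounds. It has therefore spent nothing. In round $t$, the root
cannot win until all members crossing $z$ are exhausted. Hence
\[
A_T\le\frac1N\sum_{t=1}^N\bigl(1-C_t(z)\bigr)_+.
\]
Apply~\eqref{eq:lln} for each $z$ and use bounded convergence. Since
$0\le Q\le1$,
\begin{equation}\label{eq:root}
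\limsup_{M\to\infty}\E[A_T;Z\le\theta]\le\E[1-Q(Z);Z\le\theta].
\end{equation}

\xhdr{Completion of the proof.}
Substituting~\eqref{eq:others} and~\eqref{eq:root} into~\eqref{eq:cost}
and letting $M\to\infty$ yields
\[
w(\theta)\le1-r-\E[Q(Z);Z\le\theta]+n\operatorname{cost}(T_0,\tau).
\]
Let $N\to\infty$ and then $\eta\downarrow0$, so that $n\to p/F(\tau)$.
Taking the infimum over $T_0$ proves~\eqref{eq:recursion}.
\end{proof}

Using $w(\tau)\le1-r$ and letting $\tau\downarrow0$, we obtain a special
case that will be used repeatedly:
\begin{equation}\label{eq:zero}
w(\theta)\le1-r+p\,\frac{1-r}{\E[Z]}
-\E\bigl[\min\{1,p/Z\};Z\le\theta\bigr].
\end{equation}

\section{Proof of the Universal Upper Bound in
Theorem~\ref{thm:universal}}\label{sec:universal}

In this section, suppose that $r=0.58$ is sustainable for some $\mu$.
Subsection~\ref{sub:two} derives two families of constraints, and
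Subsection~\ref{sub:mix} shows that they are inconsistent.

\subsection{Two Families of Constraints}\label{sub:two}

\begin{lemma}\label{lem:two}
There is $\kappa>0$ such that $Y:=\kappa Z$ and $c:=(1-r)/\E[Y]$ satisfy
$1\le c<1.5$ and, for every $q\in(0,1)$,
\begin{align}
\E[1-Y;Y>q]&\ge r-q,\label{eq:A}\\
\E[k_q(Y)]&\ge r-cq.\label{eq:B}
\end{align}
Here $k_q(y)$ is given by~\eqref{eq:chi} for all $y>0$.
\end{lemma}

\begin{proof}
Let $\kappa:=\inf\{w(\tau)/F(\tau):\tau>0,\ F(\tau)>0\}$.
By~\eqref{eq:wbounds}, we have $0\le\kappa\le(1-r)/\E[Z]$, and
$w(\theta)\ge\kappa F(\theta)$ for every $\theta$. For $\theta>1$ we
set $w(\theta):=w(1)$. Inequalities~\eqref{eq:recursion}
and~\eqref{eq:zero} remain valid with this convention.

Take $\theta=p$ in~\eqref{eq:recursion} and minimize over $\tau$:
\[
\kappa F(p)\le1-r+\kappa p-\Pr[Z\le p].
\]
At $p=1$ this gives $\kappa\ge r>0$. At $p=q/\kappa$ it is~\eqref{eq:A}.
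The upper bound on $\kappa$ gives $c\ge1$.

Next take $p=q/\kappa$ and $\theta=\sqrt q/\kappa$ in~\eqref{eq:zero}.
With $w(\theta)\ge\kappa F(\theta)$, this gives
\[
r-cq\le\E[1-Y;Y>\sqrt q]+\E\bigl[(1-q/Y)_+;Y\le\sqrt q\bigr]
=\E[k_q(Y)].
\]

Finally, integrate~\eqref{eq:A} against $dq/(1-q)^2$ on $(0,r)$. Writing
$Y_r:=\min\{Y,r\}$, we obtain
\[
-\ln(1-r)-r\le\E\left[(1-Y)\frac{Y_r}{1-Y_r}\right]\le\E[Y],
\]
where the last step uses $1-Y\le1-Y_r$. The left side exceeds $0.287$,
so $c<0.42/0.287<1.5$.
\end{proof}

\subsection{A Positive Mixture of the Constraints}\label{sub:mix}

Let $L(y):=y^2+y^4+y^8$, and fix $a\in[0.36,r)$. Let $I$ agree with $L$
on $[0,a]$ and with its tangent at $a$ on $[a,1]$. Equivalently,
\[
I(y)=\int_0^a(y-q)_+L''(q)\,dq.
\]
The remainder $R:=L-I$ vanishes on $[0,a]$ and is nondecreasing. Define
\[
J(a):=aL'(a)-L(a),\qquad
U(a):=rL'(a)+4\int_a^rR(q)\,dq.
\]

\begin{lemma}\label{lem:mix}
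For every $a\in[0.36,r)$, one has
$\dfrac{1-r}{c}+c\,J(a)\ge U(a)$.
\end{lemma}

\begin{proof}
Integrate~\eqref{eq:B} against $L''(q)\,dq$ on $(0,a)$, and
integrate~\eqref{eq:A} against $4R'(q)\,dq$ on $(a,r)$. Both weights are
nonnegative. Adding the results gives $\E[W(Y)]\ge U(a)-cJ(a)$, where
\[
W(y):=\int_0^ak_q(y)L''(q)\,dq+4(1-y)R(\min\{y,r\}).
\]
Since $\E[Y]=(1-r)/c$, it suffices to show that $W(y)\le y$ for all
$y>0$.

For $y>1$, both terms of $W(y)$ are nonpositive. For $y\le1$,
identity~\eqref{eq:identity} and the bound $4y(1-y)\le1$ give
\[
yW(y)\le I(y)-I(y^2)+R(\min\{y,r\}).
\]
We must therefore show that $D(y):=y^2-I(y)+I(y^2)$ is at least
$R(\min\{y,r\})$.

If $y\le\sqrt a$, then $I(y^2)=L(y^2)$, and so $D(y)=R(y)+y^{16}$. This
proves the bound in that range. If $\sqrt a\le y\le1$, then
$D(y)=y^2-L'(a)y(1-y)$. This function is increasing because
$\sqrt a\ge0.6>1/2$. As also $\sqrt a>r$, we get
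$D(y)\ge D(\sqrt a)\ge R(r)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:universal}}]
For fixed $a$, the function $0.42/c+cJ(a)$ is convex in $c$. Its maximum
on an interval is thus attained at an endpoint. The evaluations in
Appendix~\ref{app:numbers} give the following bounds.
\[
\begin{array}{c|c|c|c|c}
\text{range of }c&a&J(a)&\max_c\{0.42/c+cJ(a)\}&U(a)\\ \hline
[1,\ 1.24]&0.46&<0.3600&<0.7852&>0.7861\\
{}[1.24,\ 1.4]&0.40&<0.2414&<0.6381&>0.6390\\
{}[1.4,\ 1.5]&0.36&<0.1820&<0.5549&>0.5608
\end{array}
\]
Every value of $c$ allowed by Lemma~\ref{lem:two} contradicts
Lemma~\ref{lem:mix}. Hence $0.58$ is not sustainable. Sustainability
was defined with the best resolution of ties, so the conclusion holds
for every tie-breaking rule.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:guess}}]
Let $\mu$ be the law of $Z_i(0)$, and fix $\varepsilon>0$. We have shown
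that some finite $\varepsilon$-small instance $G$ has
$\E[\PG^+_\mu(G)]<0.58\OPT(G)$. Multiply all its bids and budgets by
$\lambda>0$. The instance remains $\varepsilon$-small.

Fix the functions $Z_i$. There are finitely many strict comparisons
among the scores $Z_i(0)b_{ij}$. For all sufficiently small $\lambda$,
continuity at zero preserves each of them throughout the execution. The
execution is then one of $\PG_\mu$ with some resolution of ties, and its
revenue is at most $\lambda\PG^+_\mu(G)$. Revenue divided by $\lambda$
is bounded, so the reverse Fatou lemma shows that the expected ratio is
below $0.58$ for small $\lambda$.
\end{proof}

\section{Proof of the Certifying and Tightness Assertions in
Theorem~\ref{thm:capacity}}\label{sec:capacity}

\subsection{The Matching Bounds for the Optimizer}

Write $z_k:=\Gamma^{2^k}$. These numbers sum to one, so $\mu^\star$ is a
probability distribution. By~\eqref{eq:identity} and $z_k^2=z_{k+1}$,
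\[
\E[k_p(Z)]=\sum_{k\ge0}\bigl((z_k-p)_+-(z_{k+1}-p)_+\bigr)=(\Gamma-p)_+.
\]
Thus $\chi(\mu^\star)=\Gamma$, and Proposition~\ref{prop:sound} gives
$\gamma(\mu^\star)\ge\Gamma$.

Conversely, let $r$ be sustainable for $\mu^\star$. We have $Z\le\Gamma$
and $\E[Z]=\sum_kz_{k+1}=1-\Gamma$. Taking $\theta=1$ and $p=\Gamma$
in~\eqref{eq:zero} gives
\[
0\le1-r+\Gamma\,\frac{1-r}{1-\Gamma}-1=\frac{\Gamma-r}{1-\Gamma}.
\]
Hence $r\le\Gamma$, and $\gamma(\mu^\star)=\Gamma$.

\subsection{Optimality and Uniqueness}

Suppose $\chi(\mu)\ge\Gamma$. We show that $\mu=\mu^\star$, which proves
both remaining assertions.

Let $\sigma$ be the measure with a unit atom at zero and density
$\Lambda''$ on $(0,\Gamma)$. Put $V(z):=\int(z-p)_+\,\sigma(dp)$. Since
$\Lambda(0)=0$ and $\Lambda'(0)=1$, the function $V$ equals $\Lambda$ on
$[0,\Gamma]$ and follows its tangent afterwards. The difference
$\Lambda-V$ is strictly increasing on $[\Gamma,1)$. Using
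$\Lambda(z)-\Lambda(z^2)=z$, we conclude that
\[
V(z)-V(z^2)\le z\qquad(0<z\le1),
\]
with equality exactly when $z\le\Gamma$. At $z=1$ the left side is zero.

Integrate $\Gamma-p\le\E[k_p(Z)]$ against $\sigma$ and
use~\eqref{eq:identity}:
\[
1=V(\Gamma)\le\E\left[\frac{V(Z)-V(Z^2)}{Z}\right]\le1.
\]
Equality holds throughout. Therefore $Z\le\Gamma$ almost surely, and, by
continuity in $p$, we have $\E[k_p(Z)]=\Gamma-p$ on $(0,\Gamma)$.

Let $S(p):=\E[1/Z;Z>p]$ for $p>0$. Taking right derivatives in the last
equality gives
\[
S(p)=1+S(\sqrt p)\quad(0<p<\Gamma),\qquad S(p)=0\quad(p\ge\Gamma).
\]
Iteration shows that $S(p)$ is the number of indices $k$ with $z_k>p$.
The measure $\mu(dz)/z$ thus consists of a unit atom at each $z_k$,
which means that $\mu=\mu^\star$.\qed

\section{Proof of the Upper Bound for the Exponential Perturbation in
Theorem~\ref{thm:exp}}\label{sec:exp}

The distribution $\mu_{\exp}$ has density $1/(1-z)$ on $(0,\bar z)$,
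where $\bar z:=1-1/e$. For $0\le t\le\bar z$,
\[
\Pr[Z\le t]=-\ln(1-t),\qquad F(t)=\frac1e-g(t),\qquad
g(t):=-\ln(1-t)-t.
\]
Suppose that $r=0.56$ is sustainable. We apply the recursion twice.

\xhdr{The first level.}
Let $\tau:=0.16$, and define $p_0\in(0,\tau)$ by
\[
\frac{p_0}{1-p_0}=\frac{\tau}{1-\tau}\,e^{-0.44e},
\qquad\text{so that}\qquad
\int_{p_0}^\tau\frac{dz}{z(1-z)}=0.44e=\frac{1-r}{\E[Z]}.
\]
In~\eqref{eq:zero} with $\theta=\tau$ and $p=p_0$, the terms
proportional to $p_0$ cancel. Hence
\[
w(\tau)\le0.44-\ln\Bigl(1+\tfrac4{21}e^{-0.44e}\Bigr)<0.3841.
\]
Also $F(\tau)>0.3535$.

\xhdr{The second level.}
Apply~\eqref{eq:recursion} with this $\tau$, with $\theta=1$, and with
$p=0.4$:
\begin{equation}\label{eq:second}
w(1)\le0.44+\ln0.6+\frac{0.4}{F(\tau)}
\left(w(\tau)-\int_{0.4}^{\bar z}\frac{F(0.4z)}{z(1-z)}\,dz\right).
\end{equation}
The ratio $g(t)/t^2$ is increasing, and its value at $0.4\bar z$ is
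below $0.605$. Thus $g(0.4z)\le0.0968z^2$ on the range of integration.
Since $\int_{0.4}^{\bar z}z/(1-z)\,dz=F(0.4)$, the integral
in~\eqref{eq:second} is at least
\[
\frac1e\ln\frac{3(e-1)}2-0.0968\,F(0.4)>0.3482-0.0249=0.3233.
\]
Consequently,
\[
w(1)<-0.0708+\frac{0.4}{0.3535}\,(0.3841-0.3233)<-0.001,
\]
contradicting~\eqref{eq:wbounds}. Hence $\gamma(\mu_{\exp})\le0.56$.\qed

\section{Conclusion and Future Directions}

For every multiplier distribution, Perturbed Greedy falls more than
$0.05$ short of the optimal competitiveness for known budgets. Most of
the distance between the earlier guarantee and $1-1/e$ is therefore a
limitation of the algorithm. Most of the remainder is recovered by
changing the distribution, and a better analysis can add less than
$0.014$.

\xhdr{The remaining gap.}
The proof of Theorem~\ref{thm:universal} uses only two choices of $\tau$
in Lemma~\ref{lem:recursion}. Section~\ref{sec:exp} shows that an
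intermediate threshold can be useful. It would be interesting to find
the best universal bound implied by the full recursion, and to decide
whether $\gamma^\star=\Gamma$.

\xhdr{Learning from exhaustion.}
Our instances contain large cohorts with equal budgets. An algorithm
could exhaust a few members of a cohort and use what it learns on the
others. Can such inference beat $0.58$ on all instances? Any algorithm
that does so must lie outside the class in Corollary~\ref{cor:guess}.

\appendix

\section{Further Related Work}

\xhdr{Known budgets.}
Buchbinder, Jain, and Naor~\cite{BJN} gave a primal--dual treatment of
small-bid AdWords. For general bids, Huang, Zhang, and Zhang~\cite{HZZ}
first beat $1/2$, and Huang et al.~\cite{HPYZ} obtained $0.530$.
Panigrahi and Zhang~\cite{PZ} showed that $1-1/e$ is unattainable in
that setting. Perturbed Greedy does not use the budgets, so our upper
bounds apply to it whether or not they are known.

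\xhdr{Stochastic rewards.}
In online matching with stochastic rewards~\cite{MP,Udw2}, a resource
can be viewed as having a random budget that is revealed when it is
reached. There the distribution of that budget is known. In our setting
the adversary chooses the budgets.

\section{Auxiliary Proof for the Certificate in
Proposition~\ref{prop:sound}}\label{app:sound}

We follow Udwani's approach~\cite{Udw}: analyze a fractional execution,
and then compare it with the integral one.

\xhdr{The fractional execution.}
Give advertiser $i$ the budget $(1+\varepsilon)B_i$, and represent query
$j$ by a time interval of length one. At each moment, the unexhausted
advertiser with the largest positive score spends at rate $b_{ij}$.
Ties are broken by index. Let $s_i$ be the final spending of $i$, and
let $\lambda_j$ be the integral of the winning score over query $j$,
taken as zero when there is no winner. Put $\alpha_i:=(1-Z_i)s_i$. Then
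\begin{equation}\label{eq:conserve}
\sum_j\lambda_j=\sum_iZ_is_i,
\qquad
\sum_i\alpha_i+\sum_j\lambda_j=\sum_is_i.
\end{equation}

\xhdr{Deleting one advertiser.}
Fix $i$ and all other multipliers. Use the superscript $0$ for the
execution without $i$. At every moment, each $k\ne i$ has spent no more
in the full execution than in the reduced one.

To see this, divide time into finitely many intervals on which the
query and both winners are constant. Suppose the claim holds at the
start of an interval. Then every advertiser available in the reduced
execution is available in the full one. If $k\ne i$ wins in the full
execution, it either wins in the reduced execution too or is already
exhausted there. In both cases the claim persists.

It follows that $\lambda_j\ge\lambda_j^0$ for every $j$, and
by~\eqref{eq:conserve},
\begin{equation}\label{eq:raise}
\sum_j(\lambda_j-\lambda_j^0)\le Z_is_i.
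\end{equation}

\xhdr{The dual constraint.}
Let $v_i\le B_i$ be the revenue from $i$ in an optimal assignment.
Scaling down that assignment where necessary gives $x_{ij}\ge0$ with
$\sum_ix_{ij}\le1$ and $\sum_jb_{ij}x_{ij}=v_i$. For $v_i>0$, put
\[
p:=\frac1{v_i}\sum_jx_{ij}\lambda_j^0,\qquad
y:=\frac1{v_i}\sum_jx_{ij}\lambda_j\ge p,\qquad z:=Z_i.
\]
The value $p$ does not depend on $z$.

If $i$ is exhausted, then $\alpha_i/v_i+y\ge1-z+p$. Otherwise it is
available throughout, so $\lambda_j\ge zb_{ij}$ for every $j$, and
$y\ge z$. Inequality~\eqref{eq:raise} gives $zs_i\ge v_i(y-p)$. Therefore
\[
\frac{\alpha_i}{v_i}+y\ge\frac{(1-z)(y-p)}z+y
=p+\frac{y-p}z\ge p+\Bigl(1-\frac pz\Bigr)_+.
\]
In both cases $\alpha_i/v_i+y\ge p+k_p(z)$. Taking expectations gives
$\E[\alpha_i+\sum_jx_{ij}\lambda_j]\ge\chi(\mu)v_i$. All $\alpha_i$ and
$\lambda_j$ are nonnegative, so summing over $i$ and
using~\eqref{eq:conserve} yields
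\[
\E\Bigl[\sum_is_i\Bigr]\ge\chi(\mu)\OPT(G).
\]

\xhdr{The integral execution.}
Run $\PG_\mu$ with the same multipliers and the original budgets. We
claim that, after each query, the total $S_k$ of bids assigned to $k$
satisfies $S_k\ge\min\{B_k,s_k\}$, where $s_k$ now denotes current
fractional spending.

Only an advertiser $k$ that is active in the integral execution and
receives part of query $j$ in the fractional execution needs checking.
Every advertiser $k'$ preferred to $k$ on $j$ is fractionally exhausted
by the time $k$ receives its part. Before $j$, it therefore had
\[
s_{k'}\ge(1+\varepsilon)B_{k'}-b_{k'j}\ge B_{k'}.
\]
By induction, it is exhausted in the integral execution. Thus $k$
receives all of $j$ there, which preserves the claim.

The integral revenue is consequently at least
$\sum_k\min\{B_k,s_k\}\ge\sum_ks_k/(1+\varepsilon)$. This proves the
proposition.\qed

\section{Auxiliary Evaluations for Theorem~\ref{thm:universal}}
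\label{app:numbers}

Let $P(y):=y^3/3+y^5/5+y^9/9$. With $r=0.58$,
\[
\int_a^rR(q)\,dq=P(r)-P(a)-L(a)(r-a)-\tfrac12L'(a)(r-a)^2.
\]
All quantities below are rational. Each displayed value is within
$10^{-6}$ of the exact one, as is $P(r)\approx0.078990$.
\[
\begin{array}{c|cccccc}
a&L(a)&L'(a)&P(a)&\int_a^rR&J(a)&U(a)\\ \hline
0.46&0.258379&1.344209&0.036667&0.001639&0.359957&0.786197\\
0.40&0.186255&1.069107&0.023410&0.004734&0.241388&0.639017\\
0.36&0.146678&0.912893&0.016773&0.007856&0.181963&0.560902
\end{array}
\]

\end{document}
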